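\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Z}{\mathbb Z}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title{Unknotted and Slice Curves on Genus One Seifert Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a genus one Seifert surface of a non-trivial knot in $S^3$ contains at most six unknotted homologically essential curves, unless the knot is the figure eight knot. The number is six for the trefoils, five for the remaining twist knots, four for the remaining two-bridge knots, and at most three otherwise. We also show that only finitely many curves on the surface have slice genus below a given bound, unless the Alexander polynomial is that of the unknot or of the figure eight knot. Both exceptions are needed. Finally, we list all slice curves on the Seifert surfaces of twist knots. The only non-trivial knot among them is $8_{20}$. This answers questions of Dey, King, Shaw, Tosun and Trace.
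\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot of genus one and let $\Sigma$ be a genus one Seifert surface for $K$. By a \emph{curve} on $\Sigma$ we always mean an unoriented, homologically essential simple closed curve, up to isotopy in $\Sigma$. Every curve is a knot in $S^3$, and Dey, King, Shaw, Tosun and Trace \cite{DKSTT} raised the following problem:

\medskip
\noindent{\it Given $\Sigma$, which of its curves are unknotted, and which are slice?}
\medskip

They studied the standard surfaces $\Sigma_t$ of the twist knots $K_t$, $t\ne0$, where $K_{-1}$ is the right-handed trefoil and $K_1$ is the figure eight knot. Their main theorem says that, for $t\le2$, the surface $\Sigma_t$ has infinitely many unknotted curves exactly when $t=1$. They listed the unknotted curves in this range and found the slice knot $8_{20}$ on $\Sigma_4$. They asked whether there are further unknotted or slice curves when $t>2$.

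\subsection{Main Results.} The first result treats every genus one knot and every genus one Seifert surface, and gives the optimal bound. Mirror images of twist knots count as twist knots.

\begin{theorem}\label{main}
Let $\Sigma$ be a genus one Seifert surface of a non-trivial knot $K$. The number of unknotted curves on $\Sigma$ is
\begin{enumerate}
\item infinite, if $K$ is the figure eight knot;
\item six, if $K$ is a trefoil;
\item five, if $K$ is any other twist knot;
\item four, if $K$ is any other two-bridge knot;
\item at most three, if $K$ is not a two-bridge knot.
\end{enumerate}
In the last case any two unknotted curves meet once, and the bound is attained by the pretzel knot $P(3,3,3)$.
\end{theorem}

For slice curves, finiteness is governed by the Alexander polynomial.

\begin{theorem}\label{finite}
Let $\Sigma$ be a genus one Seifert surface of a knot whose Alexander polynomial is neither $1$ nor $z^2-3z+1$. Then for every $g\ge 0$, only finitely many curves on $\Sigma$ have topological slice genus at most $g$.
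\end{theorem}

\begin{remark}
Neither exception can be removed. The surface $\Sigma_1$ has infinitely many unknotted curves, and so does the surface $\Sigma_0$, whose boundary is trivial. Tying a non-trivial smoothly slice knot $J$ into the twisted band replaces each curve by a concordant knot. So the $0$-- and $1$--twisted Whitehead doubles of $J$ have genus one Seifert surfaces with infinitely many slice curves. We do not determine all such surfaces for these two polynomials.
\end{remark}

For twist knots we solve the problem completely. We write curves on $\Sigma_t$ as pairs $\pm(m,n)$, in the basis with Seifert matrix $\begin{psmallmatrix}-1&-1\\0&t\end{psmallmatrix}$. The loop curves of \cite{DKSTT} have $mn>0$, and their $\infty$ curves have $mn<0$.

\begin{theorem}\label{twist}
Let $t\neq0$ and let $c$ be an algebraically slice curve on $\Sigma_t$. Then either $c$ is unknotted, or $t=4$ and $c$ is $(3,2)$ or $(-5,2)$. These two curves are the ribbon knot $8_{20}$. For $t\ne\pm1$ the unknotted curves are $(1,0)$, $(0,1)$, $(1,1)$, $(-1,1)$ and $(-2,1)$.
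\end{theorem}

In particular, the list of slice curves on $\Sigma_t$ is the same in the smooth and topological categories.

\begin{remark}
The curves on $\Sigma_t$ are torus knots twisted along parallel strands, so the twist knot case of Theorem~\ref{main} overlaps with Lee's classification of unknotted twisted torus knots \cite{Lee}. Standard surfaces of Whitehead doubles of non-trivial knots have one unknotted curve, by \cite{DKSTT}. For knots on genus one fibers, including work of Baker and Yamada, see Ozawa \cite{Oz} and the references there. Coward and Lackenby \cite{CL} used the arc complex of $\Sigma$ to study unknotting crossing changes, and the figure eight knot is exceptional there too. Our proof of Theorem~\ref{main} rests on theorems of Taylor \cite{Ta} and Cho \cite{Cho}, in the setting of refilling meridians introduced by Scharlemann \cite{Sch}.
\end{remark}

\subsection{Consequences for contractible 4-manifolds.} Fickle \cite{Fi} showed that an unknotted curve on $\Sigma$ with self-linking $f$ makes the $\frac1{f\pm1}$ surgeries on $K$ bound contractible $4$-manifolds. Etnyre and Tosun \cite{ET} extended this to slice curves. The proof of Theorem~\ref{main}, together with Theorem~\ref{twist}, shows which values of $f$ are available.

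\begin{corollary}
The unknotted curves on a genus one Seifert surface of a non-trivial knot have at most four distinct self-linking numbers. The self-linking numbers of the slice curves on $\Sigma_t$, $t\ne0$, are $-1$, $t$ and $t-2$, together with $1$ when $t=4$.
\end{corollary}

So the surgeries on twist knots listed in \cite{DKSTT} are all that this method yields from curves on $\Sigma_t$ that are slice in $B^4$.

Section~\ref{prel} fixes notation and states the theorems of Taylor and Cho. Theorem~\ref{main} is proved in Section~\ref{unknots}. In Section~\ref{signatures} we compute the signature function of a curve up to a bounded error. From this we deduce Theorem~\ref{finite} in Section~\ref{slice} and Theorem~\ref{twist} in Section~\ref{twistknots}.

\section{Preliminaries}\label{prel}

Curves on $\Sigma$ correspond to primitive classes in $H_1(\Sigma)$ up to sign. They are the vertices of the Farey tessellation of the hyperbolic plane, whose \emph{triangles} are the triples of curves meeting pairwise once. We write
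\[
V(a,b)=\lk(a,b^+),\qquad a\cdot b=V(a,b)-V(b,a),\qquad f(c)=V(c,c).
\]
For any $\Sigma$ we put $t=-\det V$. The Alexander polynomial of $K$ is then $tz^2-(2t+1)z+t$, and the quadratic form $f$ has discriminant $4t+1$.

Let $\Sigma(k,l)$ be the plumbing of two unknotted annuli with cores $x,y$ and Seifert matrix $\begin{psmallmatrix}k&-1\\0&l\end{psmallmatrix}$, so that $\Sigma_t=\Sigma(-1,t)$. Its boundary is trivial if $kl=0$, and otherwise is a two-bridge knot. This knot is a twist knot exactly when $|k|=1$ or $|l|=1$. It is a trefoil when $kl=1$ and the figure eight knot when $kl=-1$. Every genus one Seifert surface of a two-bridge knot is such a plumbing \cite{HT}.

If $kl=0$, then $\Sigma(k,l)$ is a punctured Heegaard torus. Hence untwisting the $y$--band, respectively the $x$--band, of $\Sigma_t$ turns the curve $(m,n)=mx+ny$ into the torus knot
\begin{equation}\label{untwist}
T(m,-m-n),\qquad\text{respectively}\qquad T(n,tn-m).
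\end{equation}
Twisting a band does not change the knot type of a curve that crosses it at most once. In particular $x$, $y$ and $x\pm y$ are unknotted on every $\Sigma(k,l)$.

Let $H\subset S^3$ be a genus two handlebody. Its exterior $M$ is irreducible. For an essential disk $D\subset H$, let $M[D]$ be the union of $M$ and a neighborhood of $D$. The first result below is the case of $S^3$ of Taylor's corollary on Scharlemann's conjecture.

\begin{theorem}[{Taylor \cite[Sections 1.2 and 6]{Ta}}]\label{taylor}
Suppose $\partial M$ is incompressible in $M$. If the essential disks $D,D'\subset H$ cannot be isotoped to be disjoint, then one of $M[D]$ and $M[D']$ is irreducible and has incompressible boundary.
\end{theorem}

\begin{theorem}[{Cho \cite[Lemma 2.1 and Theorem 2.3]{Cho}}]\label{cho}
Suppose $M$ is a handlebody, and call $D$ primitive if $M[D]$ is a solid torus. Let $D,D'$ be primitive disks that meet minimally and are not disjoint. Then both disks obtained by surgery on $D$ along an outermost subdisk of $D'$ are primitive.
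\end{theorem}

\section{Unknotted Curves}\label{unknots}

In this section we prove Theorem~\ref{main}. Let $H=\Sigma\times[-1,1]$, with exterior $M$. Each curve $c$ is disjoint from a unique essential arc $\gamma_c\subset\Sigma$. Put $D_c=\gamma_c\times[-1,1]$. Cutting $H$ along $D_c$ leaves a neighborhood of $c$, so $M[D_c]$ is the exterior of $c$.

In minimal position, the arcs of distinct curves $c,c'$ meet in $|c\cdot c'|-1$ points. The disks $D_c$ and $D_{c'}$ then also meet minimally. Indeed, we may take the arcs to be geodesics orthogonal to the geodesic boundary of a hyperbolic metric on $\Sigma$, and then $\partial D_c$ and $\partial D_{c'}$ are geodesics in the double.

\subsection{The exterior of the surface}

\begin{lemma}\label{reducible}
If $\partial M$ is compressible in $M$ and $M$ is not a handlebody, then $\Sigma$ has at most one unknotted curve.
\end{lemma}

\begin{proof}
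Let $c$ be unknotted. Both $M$ and $M[D_c]$ have compressible boundary. By Jaco's handle addition lemma \cite{Ja}, it follows that $\partial M\setminus\partial D_c$ has a compressing disk $Q\subset M$.

We may assume that $Q$ is non-separating. Otherwise $M=X_1\natural X_2$, where each $\partial X_i$ is a torus and $\partial D_c\subset\partial X_1$. Adding the $2$-handle to $X_1$ gives a submanifold of $S^3$ bounded by a sphere, which is a ball. So $X_2\cong M[D_c]$ is a solid torus, and we replace $Q$ by its meridian disk.

Cutting $M$ along $Q$ gives a manifold $X$ bounded by a torus. It is not a solid torus, so every properly embedded disk in $X$ is boundary parallel. By cut and paste along $Q$, every properly embedded disk in $M$ therefore represents a multiple of $[Q]$ in $H_2(M,\partial M)$. Hence $\pm[Q]$ does not depend on $c$.

The class of $\partial Q$ is non-zero in $H_1(\partial H)\cong H_1(H)\oplus H_1(M)$ and zero in $H_1(M)$. So it is non-zero in $H_1(H)=H_1(\Sigma)$. There it is a multiple of $[c]$, because $\partial Q$ misses $D_c$. This determines $c$.
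\end{proof}

Call a triangle \emph{unknotted} if its three vertices are.

\begin{proposition}\label{convex}
Let $c,c'$ be unknotted curves with $|c\cdot c'|\ge2$. Then $M$ is a handlebody, and every triangle crossed by the hyperbolic geodesic from $c$ to $c'$ is unknotted.
\end{proposition}

\begin{proof}
The disks $D_c,D_{c'}$ cannot be made disjoint, and $M[D_c]$, $M[D_{c'}]$ are solid tori. So $M$ is a handlebody, by Theorem~\ref{taylor} and Lemma~\ref{reducible}.

View $\Sigma$ as $\mathbb R^2/\Z^2$ punctured at the origin, with $c=(1,0)$ and $c'=(p,q)$, $q\ge2$. The arcs are straight segments. The initial segment of $\gamma_{c'}$ runs from the origin to the point $(p/q,1)$ of $\gamma_c$, and its product with $[-1,1]$ is an outermost subdisk of $D_{c'}$. Surgery on $D_c$ along it gives $D_u$ and $D_w$, where $u=(\lfloor p/q\rfloor,1)$ and $w=(\lfloor p/q\rfloor+1,1)$. By Theorem~\ref{cho}, $u$ and $w$ are unknotted. The triangle $\{c,u,w\}$ is the first of the triangles $\tau_1,\dots,\tau_r$ crossed by the geodesic.

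If $r=2$ we are done. If $r>2$, one of $u,w$ is not a vertex of $\tau_3$. The geodesic from it to $c'$ crosses $\tau_2,\dots,\tau_r$, and we conclude by induction.
\end{proof}

\subsection{Pretzel surfaces}
Label the side $\{a,b\}$ of a triangle $\{a,b,c\}$ by the odd integer $f(a)+f(b)-f(c)$, as in Conway's topograph \cite{Con}. Suppose the labels are $(p,q,r)$, and let $\{a,b,c'\}$ be the triangle across the side labelled $p$. The parallelogram law gives $f(c')=f(c)+2p$. So the new labels are
\begin{equation}\label{flip}
(-p,\ q+2p,\ r+2p).
\end{equation}
Let $F(p,q,r)$ be the pretzel surface made of two disks joined by three bands with $p,q,r$ half twists. Signs are chosen so that the curve over the first two bands has self-linking $(p+q)/2$.

\begin{lemma}\label{pretzel}
Suppose $M$ is a handlebody and $\tau$ is an unknotted triangle with labels $(p,q,r)$. Then $\Sigma$ is isotopic to $F(p,q,r)$, with each vertex of $\tau$ running once over two of the bands. The triangle across the side labelled $p$ is unknotted if and only if $p=\pm1$.
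\end{lemma}

\begin{proof}
Let $\tau=\{a,b,c\}$. The arcs $\gamma_a,\gamma_b,\gamma_c$ cut $\Sigma$ into two disks. The dual spine is a theta graph with constituent knots $a,b,c$ and exterior $M$. By Scharlemann and Thompson \cite{ST}, a theta graph with trivial constituent knots, whose exterior has free fundamental group, is planar. So $\Sigma$ is a pretzel surface. Comparing self-linking numbers shows that the band shared by $a$ and $b$ has $f(a)+f(b)-f(c)$ half twists.

Put the band with $p$ half twists in the middle. The new vertex of the adjacent triangle runs twice over this band and once over each of the others. It is the closure of a $2$-braid with $p$ crossings, that is, $T(2,p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $\Sigma=\Sigma(k,l)$ with $kl\ne0$. The two triangles containing $x$ and $y$ are unknotted, and their labels are
\[
(1,2k-1,2l-1)\qquad\text{and}\qquad(-1,2k+1,2l+1).
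\]
By Proposition~\ref{convex} and Lemma~\ref{pretzel}, $\Sigma(k,l)$ is the pretzel surface with either set of parameters.

Let $\tau$ be one of these triangles and let $c'$ be an unknotted curve outside it. The geodesic to $c'$ from a suitable vertex of $\tau$ crosses $\tau$. So Proposition~\ref{convex} joins $\tau$ to $c'$ by a chain of unknotted triangles. By Lemma~\ref{pretzel}, the unknotted curves are therefore exactly the vertices of the triangles reached from $\tau$ by crossing sides labelled $\pm1$. We find these using \eqref{flip}. Up to mirroring and exchanging $k$ and $l$, there are four cases.

\smallskip
{\it Case 1: $|k|,|l|\ge2$.} Only the common side of the two triangles is labelled $\pm1$. There are four curves.

{\it Case 2: $k=1$, $|l|\ge2$.} The triangle $(1,1,2l-1)$ has two unknotted neighbors. Both have labels $(-1,3,2l+1)$, so we can go no further. There are five curves.

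{\it Case 3: $k=l=1$.} The triangle $(1,1,1)$ has three unknotted neighbors, all with labels $(-1,3,3)$. There are six curves.

{\it Case 4: $k=1$, $l=-1$.} A triangle with labels $\pm(1,1,-3)$ has two unknotted neighbors, both with labels $\mp(1,1,-3)$. The graph dual to the tessellation is a tree, so there are infinitely many curves.

\smallskip
This proves (1)--(4). In each case the self-linking numbers that occur are $k$, $l$ and $k+l\pm1$.

Now let $\Sigma$ be arbitrary, and suppose two unknotted curves meet at least twice. Proposition~\ref{convex} gives two adjacent unknotted triangles. By Lemma~\ref{pretzel}, $\Sigma=F(\pm1,q,r)$, which is some $\Sigma(k,l)$. So if $K$ is not a two-bridge knot, its unknotted curves meet pairwise once, and there are at most three. Finally, $F(3,3,3)$ has an unknotted triangle with no label $\pm1$, so it has exactly three unknotted curves. By (1)--(4) its boundary is not a two-bridge knot.
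\end{proof}

On $\Sigma_t$ the triangle $\{x,y,y-x\}$ has labels $(-1,2t+1,-1)$. A rotation of $F(-1,2t+1,-1)$ exchanges the outer bands, so it preserves the curve $x$ and exchanges $y$ with $y-x$. Consequently
\begin{equation}\label{symmetry}
(m,n)\ \text{ and }\ (-m-n,n)\ \text{ have the same knot type on }\Sigma_t.
\end{equation}

\section{Signatures of Curves}\label{signatures}

Throughout this section $t\ne0$. Let $\sigma_c(\theta)$ be the Levine--Tristram signature of $c$ at $\omega=\exp(2\pi i\theta)$, $0<\theta<1$. \emph{Statements about step functions are meant to hold away from finitely many points.} With this convention $|\sigma_c|$ is at most twice the topological slice genus, and $\sigma_c=0$ if $c$ is algebraically slice.

\subsection{The formula}
Let $\{u\}$ be the fractional part of $u$. Put $\saw u=\{u\}-\frac12$ for $u\notin\Z$ and $\saw u=0$ for $u\in\Z$, and define
\[
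\kappa(u,w)=2\bigl[\saw{u+w}-\saw u-\saw w\bigr].
\]
This is $0$ if one of $u,w,u+w$ is an integer. Otherwise it is $1$ if $\{u\}+\{w\}<1$ and $-1$ if $\{u\}+\{w\}>1$. For $0<w<1$ we have
\begin{equation}\label{count}
\kappa(u,w)=1-2\,\#\bigl([u,u+w]\cap\Z\bigr),\quad\text{with endpoints counted as }\tfrac12.
\end{equation}

Fix a basis of $H_1(\Sigma)$, and let $c=(m,n)$ be a curve with $n>0$ and $f=f(c)\ne0$. Choose $d$ with $d\cdot c=1$ and put $v=V(c,d)$. Then $V(d,c)=v+1$ and
\begin{equation}\label{det}
v(v+1)-fV(d,d)=t.
\end{equation}
Set
\[
\alpha=\frac mn,\qquad\phi=\frac fn,\qquad
e_j=\kappa\Bigl(\frac{jv}{|f|},\frac j{|f|}\Bigr),\qquad
b_k=\kappa\Bigl(\frac{k\alpha}{|t|},\frac k{|t|}\Bigr).
\]
For $0<s<n$ define
\[
E(s)=\sum_{0<j<|\phi|s}e_j,\qquad B(s)=\sum_{0<k<|t|s}b_k,\qquad G=\sgn(f)E-\sgn(t)B.
\]

\begin{proposition}\label{formula}
There is a universal sign $\epsilon$ for which the following hold.
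\begin{enumerate}
\item For $\Sigma=\Sigma_t$ with the basis $x,y$,
\[
|\epsilon\,\sigma_c(s/n)-2G(s)-\sgn(tf)|\le1.
\]
\item For any $\Sigma$ with $t\neq0$ there are a basis and a constant $C$, independent of $c$, such that
\[
|\epsilon\,\sigma_c(s/n)-2G(s)|\le C.
\]
For every class $a=(m_0,n_0)$ in this basis, the functionals $V(a,\cdot)$ and $V(\cdot,a)$ have divisibilities $\gcd(m_0,tn_0)$ and $\gcd(m_0+n_0,tn_0)$.
\end{enumerate}
\end{proposition}

We use the Atiyah--Patodi--Singer invariant $\rho_Z(\theta)$ of a closed oriented $3$-manifold $Z$ with a class $\psi\in H^1(Z;\Z)$, taken at the character $\omega^\psi$. We need three standard facts. The signs $\pm$ in them depend only on conventions.

\begin{itemize}
\item[(R1)] If $\psi$ extends over a cobordism $W$ from $Z$ to $Z'$, then $\rho_{Z'}-\rho_Z=\sign_\omega W-\sign W$, where $\sign_\omega$ is the twisted signature. For $0$--surgery on a knot, $\rho$ is the Levine--Tristram signature.
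\item[(R2)] Suppose $\psi$ is the class of a fibration $Z\to S^1$ with fiber $S$. Then $\rho_Z$ is a step function. Its jump at $\theta$ is $\pm2$ times the signature of the Hermitian intersection form on the generalized $\omega$--eigenspace of the monodromy in $H_1(S;\mathbb C)$. See \cite{Ne1}.
\item[(R3)] Consider a flat unitary line bundle on an oriented pair of pants, with boundary holonomies $\exp(2\pi iu_j)$, $j=1,2,3$. Its intersection form has signature $\pm2\sum_j\saw{u_j}=\mp\kappa(u_1,u_2)$. See \cite{Ne2}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{formula}]
We have $\lk(c,K)=0$. Let $Z$ be the result of $0$--surgery on both $c$ and $K$, and let $\psi=\lk(c,\cdot)$.

\smallskip
{\it Step 1: comparing $\rho_Z$ with $\sigma_c$.} The cobordism from $S^3_0(c)$ to $Z$ has one $2$-handle and zero ordinary intersection form. By (R1),
\begin{equation}\label{one}
|\rho_Z-\sigma_c|\le1.
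\end{equation}
For small $\theta>0$ we have $\sigma_c=0$, and the twisted homology of $S^3_0(c)$ vanishes. The twisted form of the cobordism is then the $1\times1$ matrix given by the equivariant self-linking of $K$, which is the Kojima--Yamasaki function $\eta(\omega)$. By Cochran \cite[Theorem 7.1]{Co}, up to a universal sign,
\[
\eta(\omega)=\beta\,|1-\omega|^2+O(|1-\omega|^4).
\]
Here $\beta$ is the Sato--Levine invariant of $c\cup K$. It is the self-linking of the intersection of Seifert surfaces for the two components, each disjoint from the other component.

As the surface for $K$ take the positive push-off of $\Sigma$. The intersection is dual on it to $V(c,\cdot)$, so its class is $\pm(fd-vc)$. By \eqref{det},
\[
\beta=f^2V(d,d)-fv(2v+1)+v^2f=-tf.
\]
Thus $\rho_Z(0^+)=\epsilon'\sgn(tf)$ for a universal sign $\epsilon'$.

\smallskip
{\it Step 2: blocks.} A \emph{block} is an oriented manifold obtained from $T^2\times I$ by Dehn surgery on a curve $h$ in a level torus, together with a class $\psi$ such that $\psi(h)\neq0$. It is the union of a solid torus and $\Pi\times S^1$, where $\Pi$ is a pair of pants, and it is Seifert fibered with regular fiber $h$. It fibers over the circle in the class $\psi$. The fiber surface is a $|\psi(h)|$--fold cyclic branched cover of the base annulus, and the monodromy generates the deck group.

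So the $\omega$--eigenspace is zero unless $\theta\psi(h)\in\Z$. In that case choose classes $d_1,d_2$ on the two boundary tori with $d_j\cdot h=1$ in the boundary orientation. Modulo $h$, these are two oriented boundary curves of $\Pi$. By (R3) the eigenspace has signature
\begin{equation}\label{block}
\sgn\psi(h)\cdot\kappa\bigl(\theta\psi(d_1),\theta\psi(d_2)\bigr),
\end{equation}
up to a universal sign.

Suppose a closed manifold with a class $\psi$ is the union of two blocks. The two fibrations can be matched on the tori, and spinning around one torus adjusts the class of the resulting fibration to $\psi$. The circles along which the fibers are glued span an invariant isotropic subspace $I$ of the homology of the fiber. The form on $I^\perp/I$ is the sum of the non-degenerate parts of the forms of the two blocks. So the signature in (R2) is the sum of the two contributions \eqref{block}.

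\smallskip
{\it Step 3: twist knots.} Cap off $\Sigma$ to a torus $T\subset S^3_0(K)$. The tori $T_\pm=T\times\{\pm1\}$ split $Z$ as $A\cup N$. Here $A$ is obtained from $T\times[-1,1]$ by surgery on $c$, and $N$ does not depend on $c$. By Alexander duality $H_1(N)=H_1(M)=\operatorname{Hom}(H_1(\Sigma),\Z)$. Up to a universal sign, the intersection form $a\cdot b$ gives the orientations of $T_+\subset\partial A$ and $T_-\subset\partial N$. Its negative gives those of $T_-\subset\partial A$ and $T_+\subset\partial N$.

For any $\Sigma$, the piece $A$ is a block with $\psi(h)=f$. We take $d_1=d^+$ and $d_2=-d^-$, on which $\psi$ equals $v$ and $-v-1$. So when $\theta f\in\Z$, the contribution of $A$ is
\[
\sgn(f)\,\kappa(v\theta,-(v+1)\theta)=\sgn(f)\,\kappa(v\theta,\theta).
\]

Now let $\Sigma=\Sigma_t$ and write $N=N_t$. Since $\Sigma_1$ is a fiber, $N_1=T^2\times I$. The manifold $N_t$ is obtained from $N_1$ by surgery on a meridian of the $y$--band. In $\Sigma_1$ this band is a Hopf band, so its meridian is isotopic in $N_1$ to the push-off of $y$ away from the $x$--band. This is the level curve $y^-$, because $V(y,x)=0$. Hence $N_t$ is a block with $h=y^-$ and $\psi(h)=V(y,c)=tn$.

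On $T_+$ the fiber is $(y-x)^+$, since $V(\cdot,y-x)=V(y,\cdot)$. As $x\cdot y=-1$, we can take $d_1=-x^-$ and $d_2=x^+$, on which $\psi$ equals $m+n$ and $-m$. So when $\theta tn\in\Z$, the contribution of $N_t$ is
\[
\sgn(t)\,\kappa((m+n)\theta,-m\theta)=-\sgn(t)\,\kappa(m\theta,n\theta).
\]
Adding up the jumps, we obtain for a universal sign $\epsilon$ that
\[
\rho_Z(s/n)=\epsilon'\sgn(tf)+2\epsilon G(s).
\]
To compare the two signs, take the unknotted curve $(1,1)$ on $\Sigma_{-1}$. It has $f=-3$ and $v\equiv1\pmod3$, so $G=-1$ on $(\frac13,\frac23)$. Then \eqref{one} gives $|\epsilon'-2\epsilon|\le1$. Hence $\epsilon'=\epsilon$, and (1) follows.

\smallskip
{\it Step 4: arbitrary surfaces.} We replace $N$ by $N_t$. Choose a basis of $H_1(\Sigma)$ with intersection number $-1$, and use the dual basis to identify $H_1(N)$ with $\Z^2$. The maps $\iota_\pm\colon H_1(T_\pm)\to\Z^2$ have matrices $V$ and $V^T$, of determinant $-t$. Their images $\Lambda_\pm$ have index $|t|$, and $\Lambda_++\Lambda_-=\Z^2$ because $V-V^T$ is unimodular. Counting elements gives
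\[
(\Z/t)^2=\Lambda_+/t\Z^2\ \oplus\ \Lambda_-/t\Z^2.
\]
Each summand is projective of order $|t|$, hence free of rank one. So the two summands are spanned by the columns of a matrix in $SL_2(\Z/t)$.

The same holds for the maps $\iota'_\pm$ and lattices $\Lambda'_\pm$ of $N_t$. Since $SL_2(\Z)$ surjects onto $SL_2(\Z/t)$, there is $L\in SL_2(\Z)$ with $L\Lambda'_\pm=\Lambda_\pm$. The matrices $\iota_\pm^{-1}L\iota'_\pm\in SL_2(\Z)$ identify $\partial N_t$ with $\partial N$, preserving orientation. The closed manifold $N_t\cup-N$ maps to $T^2$, inducing $L$ on $H_1(N_t)$ and the identity on $H_1(N)$. As $\Omega_3(T^2)=0$, it bounds a $4$-manifold $W$ over $T^2$. None of this depends on $c$.

Glue $W$ to $Z\times[0,1]$ along $N\times\{1\}$. This gives a cobordism from $Z$ to $Z'=A\cup N_t$. The class $\psi$ extends over it, because $\psi|_N$ is pulled back from $T^2$. The twisted and ordinary signatures of the cobordism are bounded by the number of $2$-cells of $(W,N)$. With \eqref{one}, this bounds $|\rho_{Z'}-\sigma_c|$, and in particular $|\rho_{Z'}(0^+)|$, independently of $c$.

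On $N_t$ the extended class is linking number with $(m,n)=L^Tc\in H_1(\Sigma_t)$. We use these coordinates on $H_1(\Sigma)$. The computation in Step~3 gives $\rho_{Z'}(s/n)-\rho_{Z'}(0^+)=2\epsilon G(s)$, which proves the inequality in (2). Finally, $V(a,\cdot)$ and $V(\cdot,a)$ are the restrictions of $\lk(a,\cdot)$ to $T_\pm$. In the coordinates of $\partial N_t$ they are $(-m_0,tn_0-m_0)$ and $(-m_0-n_0,tn_0)$, which have the stated divisibilities.
\end{proof}

\subsection{The signs $e_j$}
Let $I_\theta\subset H^1(\Sigma;\mathbb R)$ be the segment from $\theta V(c,\cdot)$ to $\theta V(\cdot,c)$.

\begin{lemma}\label{signs}
Let $0<j<|f|$.
\begin{enumerate}
\item The segment $I_\theta$ contains no lattice point unless $\theta f\in\Z$. If $I_{j/|f|}$ contains $\nu$ lattice points, with endpoints counted as $\frac12$, then $e_j=1-2\nu$.
\item We have $e_j=1$ unless $f$ divides one of the integers $j^2t+i(j-i)$, $0\le i\le j$. These integers are non-zero.
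\item Either $f\mid t$ and $E\equiv0$, or $|f|>1$ and $e_1=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the basis dual to $c,d$, the segment joins $\theta(f,v)$ to $\theta(f,v+1)$. So (1) follows from \eqref{count}. If $e_j\ne1$, then $jv\equiv-i\pmod f$ for some $0\le i\le j$. By \eqref{det}, $j^2t\equiv jv(jv+j)\equiv-i(j-i)$. Since $0\le i(j-i)\le j^2/4$ and $t\neq0$, this gives (2). If $e_1\ne1$ or $|f|=1$, then $v\equiv0$ or $-1\pmod f$. So $f\mid t$ and every $e_j$ vanishes, which is (3).
\end{proof}

\section{Slice Curves}\label{slice}

In this section we prove Theorem~\ref{finite}. Case~1 below uses a classical Fourier argument from the theory of bounded remainder sets; compare \cite{Pe}.

\begin{proof}[Proof of Theorem~\ref{finite}]
The hypothesis says that $t\ne0,1$. Suppose there is a sequence of distinct curves of bounded slice genus. Use the basis of Proposition~\ref{formula}(2), and discard the finitely many curves with $nf=0$. The functions $G$ are then uniformly bounded. We pass to subsequences freely.

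First, $\phi$ is bounded. Otherwise $|\phi|\to\infty$ and $|f|\to\infty$. For any fixed $J$, Lemma~\ref{signs}(2) eventually gives $e_1=\dots=e_J=1$, while $J/|\phi|<1/|t|$. Then $|G|$ takes the value $J$, a contradiction.

The form $f$ is non-degenerate, so $f(\alpha,1)$ is a non-constant polynomial in $\alpha$. As $f(\alpha,1)=\phi/n$, each value of $n$ occurs finitely often. We may thus assume that $n\to\infty$, that $\phi\to\phi_\infty$, and that $\alpha$ tends to a real root $\xi$ of this polynomial. So $4t+1>0$, and hence $t\ge2$.

Put $B_r(\alpha)=\sum_{k=1}^r\kappa(k\alpha/t,k/t)$, and evaluate $G$ just after $s=r/t$ for a fixed $r$. If $\phi_\infty=0$, the sum $E$ is eventually empty. Otherwise $|f|\to\infty$, and eventually all its terms equal $1$. So there is a constant $C'$ such that, for each $r$,
\begin{equation}\label{bounded}
|\phi_\infty r/t-B_r(\alpha)|\le C'\quad\text{for all sufficiently late curves of the sequence.}
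\end{equation}

\smallskip
{\it Case 1: $\xi$ is irrational.} Each $B_r$ is constant near $\xi$, so \eqref{bounded} holds with $\alpha=\xi$ for every $r$. Consider the step function on $\mathbb R/\Z$ given by
\[
h(u)=\sum_{k=1}^{t-1}\kappa\Bigl(u+\frac{k\xi}t,\frac kt\Bigr)
=2\sum_{k=1}^{t-1}\bigl[\saw{u+k(\xi+1)/t}-\saw{u+k\xi/t}\bigr],
\]
and put $S_l(u)=\sum_{j=0}^{l-1}h(u+j\xi)$. Then $B_{tl}(\xi)=S_l(0)$. Since $h$ has mean zero, equidistribution gives $S_l(0)=o(l)$. So \eqref{bounded} forces $\phi_\infty=0$, and then $|S_l(0)|\le C'$ for all $l$.

It follows that $|S_l|\le2C'$ at the points $j\xi$, $j\ge0$. These are dense and $S_l$ is a step function, so the bound holds almost everywhere. By Parseval's identity,
\[
\sum_{q\ge1}|\hat h(q)|^2\,\frac{\sin^2(\pi lq\xi)}{\sin^2(\pi q\xi)}\le4C'^2 .
\]
Averaging over $l$ and using Fatou's lemma shows that $\sum_{q\geq 1}|\hat h(q)|^2/\sin^2(\pi q\xi)$ converges. On the other hand,
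\[
\pi q\,|\hat h(q)|=\Bigl|\sum_{k=0}^{t-1}\exp(2\pi ikq\xi/t)\bigl(\exp(2\pi ikq/t)-1\bigr)\Bigr|.
\]
Let $q$ run over the denominators of the convergents of $\xi/t$ that are not divisible by $t$. There are infinitely many, since consecutive denominators are coprime and $t\ge2$. For these, $q\xi/t$ is within $1/q$ of an integer. So $\pi q|\hat h(q)|\to t$ and $|\sin(\pi q\xi)|\le\pi t/q$. The terms of the series do not tend to zero, a contradiction.

\smallskip
{\it Case 2: $\xi=m_0/n_0$ in lowest terms, $n_0>0$.} The class $a=(m_0,n_0)$ has $f(a)=0$. Extend it to a basis $a,b$. The integers $V(a,b)$ and $V(b,a)$ differ by one and have product $t\geq 2$. So they have the same sign, and their absolute values are $p$ and $p+1$ for some $p\ge1$.

Write $c=j_1a+j_2b$. Then $j_2\ne0$, $j_1/n\to1/n_0$ and $j_2/n\to0$. From
\[
\phi=j_2\bigl(\pm(2p+1)j_1/n+f(b)j_2/n\bigr)
\]
we obtain $|\phi_\infty|\ge3/n_0$.

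Take $r=tn_0l$. Then $B_r(\xi)=0$, since each of its three sawtooth sums runs over full periods. When $\alpha$ moves slightly off $\xi$, each term $\saw{k\alpha/t}$ or $\saw{k(\alpha+1)/t}$ whose argument was an integer jumps by $\frac12$, all in the same direction. There are $l\gcd(m_0,tn_0)$ such terms of the first kind and $l\gcd(m_0+n_0,tn_0)$ of the second. By Proposition~\ref{formula}(2), these greatest common divisors are $p$ and $p+1$ in some order. So $|B_r(\alpha)|=l$ for $\alpha\ne\xi$ close to $\xi$. Now \eqref{bounded} gives $3l-l\le C'$ for every $l$, a contradiction.
\end{proof}

\section{Twist Knots}\label{twistknots}

In this section we prove Theorem~\ref{twist}. Let $c=(m,n)$ be an algebraically slice curve on $\Sigma_t$. By \eqref{symmetry} we may assume $n\ge0$ and $2m+n\ge0$. If $n\le1$, then $c$ is a torus knot by \eqref{untwist}, and so it is unknotted. We therefore assume $n\ge2$. We have
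\[
f=tn^2-m(m+n),\qquad\text{that is,}\qquad t=\alpha(\alpha+1)+\phi/n.
\]
As $f$ is coprime to $n$, it is non-zero and $\phi\notin\Z$. Proposition~\ref{formula}(1) gives
\begin{equation}\label{constraint}
G(s)\in\{0,-\sgn(tf)\}\qquad\text{for }0<s<n.
\end{equation}
In the coordinates $(X,Y)$ dual to the basis $-x,y$, the segment $I_{s/n}$ joins $s(\alpha,t-\alpha)$ to $s(\alpha+1,t)$.

\subsection{Twist knots with $t<0$}\label{negative}
Here $f<0$. Suppose $|f|>2|t|n$, so that $|f|>4|t|$. Then $e_1=e_2=1$ by Lemma~\ref{signs}(2), and $2/|\phi|<1/|t|$. So $G$ takes the value $-2$, contrary to \eqref{constraint}. Hence $|f|\le2|t|n$, which gives
\[
|t|n(n-2)\le-m(m+n)\le n^2/4.
\]
This forces $n=2$ and then $m=-1$. By \eqref{untwist}, $c$ is a torus knot, so it is unknotted.

\subsection{Figure eight knot}\label{eight}
For $t=1$ we have $B\equiv0$, and \eqref{constraint} gives $E\le0$. By Lemma~\ref{signs}(3), $f=\pm1$. The solutions of $m^2+mn-n^2=\pm1$ are given by consecutive Fibonacci numbers, and these curves are unknotted by \cite[Theorem 1.2(2)]{DKSTT}.

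\subsection{Twist knots with $t>1$--Part 1}
We first bound the parameters.

\begin{proposition}\label{bounds}
If $t\ge2$, then $\frac12<\alpha<2$ and $0<\phi<3$. If moreover $n\ge3$, then $\phi<2$ and $t\le5$.
\end{proposition}

\begin{proof}
Suppose $f<0$. Then $m>0$, and \eqref{constraint} gives $E+B\le0$. For $s<1/(\alpha+1)$ every term of $B(s)$ equals $1$. So does every term of $E(s)$, because the segments lie in the strip $0<X<1$. Both sums must therefore be empty, which means $tn\le m+n$ and $|f|\le m+n$. Then $m(m+n)=tn^2+|f|\le(n+1)(m+n)$, so $m\le n+1$. Since $tn\le m+n$ and $m\neq n$, this leaves $t=2$ and $m=n+1$. But then $|f|=3n+1>m+n$.

Hence $f>0$, and \eqref{constraint} becomes
\begin{equation}\label{EB}
E\le B\le E+1.
\end{equation}
If $\phi>t$, then $e_1=1$, so that $E=1$ and $B=0$ just after $s=1/\phi$. Thus $\phi<t$. It follows that $\alpha(\alpha+1)>t/2\ge1$, and so $\alpha>\frac12$.

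Next we evaluate at $s=1$, where neither $E$ nor $B$ jumps. Let $R$ be the triangle with vertices $(0,0)$, $(\alpha,t-\alpha)$, $(\alpha+1,t)$. Let $R'\supset R$ be the triangle with vertices $(0,0)$, $(\alpha,t)$, $(\alpha+1,t)$. Let $\nu$ and $\nu'$ count their lattice points with $0<Y<t$, where boundary points have weight $\frac12$. By Lemma~\ref{signs}(1) and \eqref{count},
\[
E(1)=\lfloor\phi\rfloor-2\nu,\qquad B(1)=t-1-2\nu'.
\]
Write $r=\lfloor\alpha\rfloor$ and $\delta=\{\alpha\}$. The two triangles share their lower side. In a column $X\in\{1,\dots,r\}$ their upper ends are $tX/\alpha-X$ and $tX/\alpha$, so the counts differ by $X$. In the column $X=r+1$ the upper ends are $t-\alpha\delta$ and $t$. The fraction $\alpha\delta$ has denominator $n^2$, so the counts there differ by $\lfloor\alpha\delta\rfloor$.

Using $t=r(r+1)+2\alpha\delta+\delta(1-\delta)+\phi/n$, we get
\begin{align*}
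0\ \ge\ E(1)-B(1)&=\lfloor\phi\rfloor+1-t+r(r+1)+2\lfloor\alpha\delta\rfloor\\
&=\lfloor\phi\rfloor+1-\phi/n-2\{\alpha\delta\}-\delta(1-\delta)\\
&\ge(\lfloor\phi\rfloor-2)\Bigl(1-\frac1n\Bigr)+\frac34\Bigl(1-\frac2n\Bigr)^2 .
\end{align*}
The last step uses $\phi\le\lfloor\phi\rfloor+1-\frac1n$, $\{\alpha\delta\}\le1-\frac1{n^2}$ and $\delta(1-\delta)\le\frac14$. Thus $\phi<3$, and $\phi<2$ if $n\ge3$.

If $\alpha>2$, then $t>2(\alpha+1)>2\phi$. So $b_1=b_2=1$, and just after $s=2/t$ we have $B=2$ and $E=0$, contrary to \eqref{EB}. Hence $\alpha\le2-\frac1n$. For $n\ge3$ this gives $t<(2-\frac1n)(3-\frac1n)+\frac2n<6$.
\end{proof}

\subsection{Twist knots with $t>1$--Part 2}

\begin{proposition}\label{four}
If $t\ge2$, then $(t,m,n)$ is $(4,3,2)$, $(5,3,2)$, $(3,5,4)$ or $(5,7,4)$.
\end{proposition}

\begin{proof}
If $n=2$, Proposition~\ref{bounds} gives $m=3$ and $0<4t-15<6$. So $t$ is $4$ or $5$.

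Now let $n\ge3$, so that $0<\phi<2$ and $t\le5$. Put $\lambda=\infty$ in the first alternative of Lemma~\ref{signs}(3), where $f\mid t$, and $\lambda=1/\phi$ in the second. Then $\lambda>\frac12$, and \eqref{EB} gives, within $(0,n)$,
\begin{equation}\label{lambda}
B\le1\ \text{on }(0,\lambda),\qquad B\ge1\ \text{on }(\lambda,2\lambda),\qquad B\ge0\ \text{on }(0,3\lambda).
\end{equation}
Also, if $\alpha<p/q$ then $\alpha\le\frac pq-\frac1{qn}$, and therefore
\begin{equation}\label{gap}
\phi\ \ge\ n\Bigl(t-\frac{p(p+q)}{q^2}\Bigr)+\frac{2p+q-1/n}{q^2}.
\end{equation}
In each case below, the first upper bound on $\alpha$ comes from $f>0$.

\smallskip
{\it Case 1: $t=2$.} Here $\alpha<1$, and \eqref{gap} gives $\phi>2$. This is impossible.

\smallskip
{\it Case 2: $t=3$.} Here $\alpha<\frac43$, and $\alpha>1$ because $\phi<2$. So $(b_1,b_2,b_3)=(1,-1,0)$, and $B=0$ on $(\frac23,\frac43)$. By \eqref{lambda}, $\lambda\ge\frac43$. Thus $f\mid3$ or $\phi\le\frac34$, and in either case $\phi\le1$. If $\alpha<\frac54$, then \eqref{gap} gives $\phi>1$. If $\alpha>\frac54$, then $b_4=-1$ and $B=-1$ on $(\frac43,\frac53)$, contrary to \eqref{lambda}. So $\alpha=\frac54$.

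\smallskip
{\it Case 3: $t=4$.} Here $\alpha<\frac85$, and $\alpha>\frac32$ by \eqref{gap}. So
\[
(b_1,\dots,b_{10})=(1,-1,1,0,-1,1,-1,0,1,-1).
\]
Between $\frac12$ and $\frac{11}4$, the function $B$ is non-zero only on $(\frac34,\frac54)$, $(\frac32,\frac74)$ and $(\frac94,\frac52)$. None of these contains an interval $(\lambda,2\lambda)$, so $\lambda\ge\frac{11}4$. Thus $f\mid4$ or $\phi\le\frac4{11}$. If $\alpha>\frac{17}{11}$, then $b_{11}=-1$ and $B=-1$ on $(\frac{11}4,3)$, contrary to \eqref{lambda}. If $\frac32<\alpha\le\frac{17}{11}$, then $n\ge11$, so $\phi\ge\frac{8n}{121}\ge\frac8{11}$ and $f\ge8$. This is also impossible.

\smallskip
{\it Case 4: $t=5$.} Here $\alpha<\frac95$, and $\alpha\ge\frac53$ by \eqref{gap}. If $\alpha=\frac53$, then $(b_1,\dots,b_4)=(1,-1,0,-1)$ and $B=-1$ on $(\frac45,1)$, contrary to \eqref{lambda}. So $\alpha>\frac53$ and
\[
(b_1,\dots,b_8)=(1,-1,1,-1,0,1,1,-1).
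\]
Thus $B=0$ on $(\frac45,\frac65)$ and $B=2$ on $(\frac75,\frac85)$. By \eqref{lambda}, $\frac65\le\lambda\le\frac75$, that is, $\frac57\le\phi\le\frac56$.

If $\alpha>\frac{16}9$, then $b_9=-1$ and $B=0$ on $(\frac95,2)\subset(\lambda,2\lambda)$, contrary to \eqref{lambda}. If $\alpha=\frac{16}9$, then $\phi=\frac59$. If $\frac74<\alpha<\frac{16}9$, then $n\ge13$, and \eqref{gap} gives $\phi>1$. If $\alpha<\frac74$, then \eqref{gap} again gives $\phi>1$. So $\alpha=\frac74$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twist}]
By Sections~\ref{negative} and \ref{eight}, only the four curves of Proposition~\ref{four} remain. In each of them $m$ is odd. A full twist on an odd number $m$ of coherently oriented strands changes the Arf invariant by $(m^2-1)/8$. This is Robertello's formula \cite{Ro}, applied to the characteristic annulus that the twist gives in twice punctured $\pm\mathbb{CP}^2$. By \eqref{untwist} and the formula for the Arf invariant of a torus knot,
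\[
\operatorname{Arf}(c)\equiv\frac{(n^2-1)\bigl((tn-m)^2-1\bigr)}{24}+\frac{m^2-1}8\pmod2.
\]
For $(t,m,n)=(5,3,2)$, $(3,5,4)$ and $(5,7,4)$ the right side is $6+1$, $30+3$ and $105+6$. These are odd, so the three curves are not algebraically slice.

The curve $(3,2)$ on $\Sigma_4$ is the ribbon knot $P(3,-3,2)=8_{20}$, by \cite[Theorem 1.4]{DKSTT}. By \eqref{symmetry}, so is $(-5,2)$. Finally, the five curves listed in the theorem are unknotted by \eqref{untwist}. For $t\neq\pm1$ there are no others, by Theorem~\ref{main}.
\end{proof}

\end{document}
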